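\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
\title{\bf Analytic semigroups generated by a fractional differential operator with a measurable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the operator $\frac{\p}{\p x}(p(x)D^\al)$ on $(0,1)$, where $D^\al$ is the Caputo derivative and $p$ is measurable, bounded and bounded away from zero. We characterize the coefficients for which it generates an analytic semigroup on $L^q$, $1\le q<\infty$, or on continuous functions, and we find the exact angle. Generation holds with angle $\al\pi/2$ for every $p$ of bounded variation. If $\al q>1$, it suffices that $p$ have a limit at $0$. It may fail for H\"older coefficients, and for coefficients that are smooth away from $0$. We also obtain analytic semigroups on $L^q$ without maximal regularity.
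\end{abstract}

\noindent Keywords: space-fractional diffusion; Caputo derivative; analytic semigroup; measurable coefficient; maximal regularity.

\noindent AMS subject classifications: 47D06, 35R11, 35B65, 26A33.

\section{Introduction}
This paper is concerned with the problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
u_t-\frac{\p}{\p x}(p(x)D^\al u)=f & \text{in }(0,1)\times(0,T),\\
(pD^\al u)(0,t)=0,\quad u(1,t)=0 & \text{for }t\in(0,T),\\
u(x,0)=u_0(x) & \text{in }(0,1).
\end{array}\right.
\end{equation}
Here $\al\in(0,1)$ and $D^\al$ is the Caputo derivative in $x$. Our only standing assumption on $p$ is that it is measurable and
\begin{equation}\label{ell}
\kappa^{-1}\le p\le\kappa\quad\text{for some }\kappa\ge1 .
\end{equation}
Fluxes of this kind model infiltration into heterogeneous soils \cite{V}, where the conductivity cannot be expected to be continuous.

Ryszewska \cite{R} proved that for Lipschitz $p$ the operator $\frac{\p}{\p x}(pD^\al)$, with domain
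\[
\mathcal D_\al=\{u\in H^{1+\al}(0,1):\ u_x\in{}_0H^\al(0,1),\ u(1)=0\},
\]
generates an analytic semigroup on $L^2(0,1)$. Here ${}_0H^\al(0,1)$ is the range of the fractional integral $I^\al$ on $L^2(0,1)$, see \cite{GLY}. To our knowledge this is the strongest generation theorem for variable $p$. The later theory for $p\equiv1$, including other boundary conditions and Stefan problems, is surveyed in \cite{RRV}. For constant coefficients, $C_0$-semigroups on $L^1$ and on continuous functions were constructed in \cite{BKS}. Analyticity in these two spaces was proved in \cite{BKP} for the Riemann--Liouville operator with Dirichlet conditions, by means of the explicit Green function. For variable $p$ the associated bilinear form need not be coercive \cite{WY,YW}. Still, the analogy with $\al=1$ suggests that (\ref{ell}) alone should suffice for generation. We show that this is false for every $\al\in(0,1)$, and we determine exactly what must be added.

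Put $\beta=1+\al$, $\theta_\al=\beta\pi/2$ and $m=1/p$. Let $X_q=L^q(0,1)$ for $1\le q<\infty$ and $X_\infty=\{u\in C[0,1]:u(1)=0\}$. We define $A_qu=(pD^\al u)'$ on
\[
D(A_q)=\{u\in X_\infty:\ J:=pD^\al u\in AC[0,1],\ J(0)=0,\ J'\in X_q\}.
\]
For Lipschitz $p$ we have $D(A_2)=\mathcal D_\al$. The spectrum of $A_q$ is a sequence of eigenvalues $\la_n\to\infty$ which does not depend on $q$. We set
\[
\Theta(p)=\min\{\theta_\al,\ \liminf_{n\to\infty}|\arg\la_n|\},\qquad
\omega_r(x)=\frac1r\int_{x-r}^xm\,dy-\frac1r\int_{x-2r}^{x-r}m\,dy,
\]
and we introduce the condition
\begin{equation}\label{N}
\sup_{0<r<1/2}r^{\al-1/q}\,\norm{x^{-\al}\omega_r}_{L^q(2r,1)}<\infty .\tag{$N_q$}
\end{equation}
Our main result, Theorem \ref{main}, says that \emph{$A_q$ generates an analytic semigroup if and only if $\Theta(p)>\pi/2$ and (\ref{N}) holds, and that the angle is then exactly $\Theta(p)-\pi/2$.}

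Condition (\ref{N}) is automatic if $\al q>1$. The number $\Theta(p)$ depends only on the behaviour of $p$ near $0$, and it equals $\theta_\al$ if $p$ has a limit there. Thus in $L^2$, for $\al>\frac12$, a limit at this single point can replace the Lipschitz assumption. For $\al<\frac12$, H\"older continuity with exponent $\frac12-\al$ suffices, and no smaller exponent does. On the other hand, there are $p\in C^\infty(0,1]$ with $D(A_2)=\mathcal D_\al$ for which the real parts of the eigenvalues are unbounded above.

Section 2 fixes the notation and describes the spectrum. In Section 3 we prove a pointwise estimate on a half-line, which needs no regularity of $p$. Theorem \ref{main} is proved in Section 4. In Section 5 we describe $\Theta(p)$ and construct the counterexamples. Section 6 treats solvability and maximal regularity for (\ref{ibvp}). The general results that we quote are stated in the Appendix.

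\section{Preliminaries from fractional calculus}
For $\nu>0$ and $f$ defined on a half-line $(-\infty,\ell]$ we put
\[
I^\nu f(x)=\frac1{\Gamma(\nu)}\int_{-\infty}^x(x-y)^{\nu-1}f(y)\,dy,\qquad I=I^1 .
\]
We set $\p^\nu f=(I^{1-\nu}f)'$ for $0<\nu<1$ and $\p^\beta f=(I^{1-\al}f)''$, in the sense of distributions. Functions are extended by zero unless we say otherwise. For $u\in C[0,\ell]$ the Caputo derivative is $D^\al u=\p^\al[(u-u(0))\one_{(0,\ell)}]$.

We call $f$ \emph{decaying} if $|f(x)|\le Ce^{\ve x}$ on $(-\infty,\ell]$ for some $C,\ve>0$. For decaying $u$ and $h$, the equation $\p^\al u=h$ is equivalent to $u=I^\al h$. In that case the H\"older seminorm of $u$ satisfies $[u]_\al\le2\norm h_\infty/\Gamma(\beta)$. If $v$ is smooth and decaying together with its derivatives, integration by parts gives the Marchaud formulas
\begin{align}
\p^\nu v(x)&=\frac{\nu}{\Gamma(1-\nu)}\int_0^\infty\frac{v(x)-v(x-s)}{s^{1+\nu}}\,ds,\qquad 0<\nu<1,\label{M1}\\
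\p^\beta v(x)&=\frac{\al\beta}{\Gamma(1-\al)}\int_0^\infty\frac{v(x-s)-v(x)+sv'(x)}{s^{1+\beta}}\,ds.\label{M2}
\end{align}

We will use the kernel $k(x)=(1+|x|)^{-\beta}$. It satisfies $k*k\le Ck$, both on $\R$ and on $\mathbb Z$. We fix $0\le\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. We also fix a nondecreasing $\zeta\in C^\infty(\R)$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[-\frac12,\infty)$. The function $\gamma=\p^\al\zeta=I^{1-\al}\zeta'$ is smooth, vanishes for $x\le-1$, and satisfies
\[
c(1+x)^{-\al}\le\gamma(x)\le C(1+x)^{-\al}\quad(x\ge0),\qquad|\gamma'|\le Ck .
\]

Let $\kappa^{-1}\le m\le\kappa$ on $(0,\ell)$ and $f\in L^1(0,\ell)$. The resolvent equation, without the condition at the right endpoint, reads
\begin{equation}\label{sys}
\la u-J'=f,\qquad D^\al u=mJ\quad\text{in }(0,\ell),\qquad J(0)=0 .
\end{equation}
As in \cite{R}, we solve it by iteration. With $Kf=I^\al(mIf)$, it is equivalent to $u=u(0)+K(\la u-f)$. The operator $K$ preserves positivity and $|K^nf|\le\kappa^nI^{n\beta}|f|$. Hence the continuous solutions of (\ref{sys}) are exactly
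\begin{equation}\label{series}
u=u(0)\phi_\la+\psi_{\la,f},\qquad\phi_\la=\sum_{n\ge0}\la^nK^n1,\qquad\psi_{\la,f}=-\sum_{n\ge1}\la^{n-1}K^nf .
\end{equation}

\begin{prop}\label{basic}
The operator $A_q$ is closed and densely defined. Its spectrum consists of infinitely many eigenvalues, namely the zeros of the entire function $\la\mapsto\phi_\la(1)$. If $p$ is locally Lipschitz on $(0,1]$ and $xp'$ is bounded, then $D(A_2)=\mathcal D_\al$.
\end{prop}
\begin{proof}
By (\ref{series}), $\la-A_q$ has a bounded inverse if $\phi_\la(1)\ne0$, in particular for $\la\ge0$. Otherwise $\phi_\la$ is an eigenfunction. The function $\phi_\la(1)$ has positive Taylor coefficients and order at most $1/\beta<1$, so it has infinitely many zeros.

Let $1/\al<s<\infty$. The map $h\mapsto I^\al h-I^\al h(1)$ is bounded from $L^s(0,1)$ to $X_\infty$. Its range contains $C^1[0,1]\cap X_\infty$, and it maps the dense set $mC_c^\infty(0,1)$ into $D(A_q)$. So $D(A_q)$ is dense.

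Finally, $u\in\mathcal D_\al$ means that $u(1)=0$ and $u'=I^\al w$ with $w\in L^2$. The latter says that $D^\al u=Iw$ lies in $\{h\in H^1:h(0)=0\}$. By Hardy's inequality, multiplication by $p$ and by $1/p$ preserves this space.
\end{proof}

We will often rescale. If $(\la-A_q)u=f$ and $0<r\le1$, then $u(r\,\cdot)$ solves (\ref{sys}) and vanishes at $\ell$, with
\begin{equation}\label{scale}
\ell=1/r\quad\text{and with }\ m(r\,\cdot),\ r^\beta\la,\ r^\beta f(r\,\cdot)\ \text{ in place of }\ m,\ \la,\ f .
\end{equation}

\section{The resolvent equation on a half-line}
In this section $\kappa^{-1}\le m\le\kappa$ on $(-\infty,\ell)$, $0<\theta<\theta_\al$, and $\la$ belongs to
\[
\Lambda_\theta=\{\la:\ \tfrac14\le|\la|\le4,\ |\arg\la|\le\theta\}.
\]
The constants $c,C>0$ depend only on $\al,\kappa,\theta$. We write $g^*(y)=\norm g_{L^\infty(y-1,y+1)}$.

\begin{prop}\label{half}
Let $u$ be continuous and $J$ locally absolutely continuous on $(-\infty,\ell]$, both decaying. Suppose that
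\begin{equation}\label{hsys}
\la u-J'=f\in L^1,\qquad\p^\al u-mJ=g\in L^\infty,
\end{equation}
where $f$ and $g$ vanish near $-\infty$. Then
\[
|u(x)|\le C\,k*(|f|+g^*)(x)+C|u(\ell)|\,k(\ell-x)\qquad\text{for }x\le\ell .
\]
\end{prop}

We will reduce (\ref{hsys}) to the scalar equation $\la mv-\p^\beta v=G$, in which $m$ is not differentiated. The boundary condition becomes $v'(\ell)=0$, and the energy estimate suited to it carries a weight.

\begin{lem}\label{energy}
Let $v\in C^1(-\infty,\ell]$ have bounded support, with $v'(\ell)=0$ and $\p^\beta v\in L^\infty$. Then
\[
Q=-\int_{-\infty}^\ell(\ell-x)^{\al-1}\,\p^\beta v\;\overline v\,dx
\]
lies in the closed sector $|\arg z|\le(1-\al)\pi/2$.
\end{lem}
\begin{proof}
We may take $\ell=0$. First let $v$ be smooth, with no condition at $0$, so that $\p^\beta v=I^{1-\al}v''$. Fubini's theorem and the substitution $x=ty$ give
\[
Q=-\frac1{\Gamma(1-\al)}\int_{-\infty}^0v''(y)\int_0^1t^{\al-1}(1-t)^{-\al}\,\overline{v(ty)}\,dt\,dy .
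\]
Integrating by parts in $y$, we get
\[
Q=-\Gamma(\al)v'(0)\overline{v(0)}+\frac1{\Gamma(1-\al)}\int_0^1t^\al(1-t)^{-\al}\int_{-\infty}^0v'(y)\overline{v'(ty)}\,dy\,dt .
\]
This identity extends to $v$ as in the lemma. Indeed, convolution with $\ve^{-1}\eta(\cdot/\ve)$ uses only values to the left. The mollified functions converge to $v$ in $C^1$, and their derivatives of order $\beta$ converge boundedly almost everywhere. For our $v$ the boundary term vanishes.

Let $w(s)=e^{s/2}v'(-e^s)$, and let $\hat w$ be its unitary Fourier transform. The inner integral equals $\int t^{-1/2-i\tau}|\hat w(\tau)|^2d\tau$. Hence
\[
Q=\int_\R\frac{\Gamma(\al+\frac12-i\tau)}{\Gamma(\frac32-i\tau)}\,|\hat w(\tau)|^2\,d\tau .
\]
For $a\ge\frac12$ we have
\[
\Big|\operatorname{Im}\frac{\Gamma'}{\Gamma}(a-i\tau)\Big|=\sum_{n\ge0}\frac{|\tau|}{(n+a)^2+\tau^2}\le\sum_{n\ge0}\frac{|\tau|}{(n+\frac12)^2+\tau^2}=\frac\pi2\tanh(\pi|\tau|)\le\frac\pi2 .
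\]
Integrating over $a\in[\al+\frac12,\frac32]$, we see that the quotient of Gamma functions lies in the stated sector. The sector is convex, so it contains $Q$.
\end{proof}

The next lemma turns this into a pointwise bound. Localizing by slowly varying cut-offs and summing a Neumann series is an idea taken from Sj\"ostrand's proof of a Wiener-type lemma \cite{Sj}.

\begin{lem}\label{scalar}
Let $v\in C^1(-\infty,\ell]$, with $v$ and $v'$ decaying and $v'(\ell)=0$. If $G=\la mv-\p^\beta v\in L^\infty$, then $|v|+|v'|\le C\,k*G^*$.
\end{lem}
\begin{proof}
Suppose first that $v$ is supported in an interval $S=[a,b]\subset(-\infty,\ell]$ with $|S|\ge1$. We claim that
\begin{equation}\label{local}
\norm v_{C^1}\le C|S|^{1/2}\norm G_{L^\infty(S)} .
\end{equation}
With $w=(\ell-x)^{\al-1}$ we have $\la\int wm|v|^2+Q=\int_SwG\overline v$. By Lemma \ref{energy}, the angle between $\la$ and $Q$ is at most $\theta+(1-\al)\pi/2<\pi$. Hence $\int w|v|^2\le C\int_Sw|G||v|$, and so $\int w|v|^2\le C\int_Sw|G|^2$. Since $\int_Sw\le\al^{-1}|S|\min_Sw$, it follows that
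\[
\norm v_{L^2}\le C|S|^{1/2}\norm G_{L^\infty(S)} .
\]
Moreover $v'=I^\al(\la mv-G)$, and $G=0$ to the left of $S$. So on $(-\infty,b]$ we have $[v']_\al\le C(\norm v_\infty+\norm G_{L^\infty(S)})$. The interpolation inequality $\norm v_{C^1}\le\ve[v']_\al+C_\ve\norm v_{L^2}$, applied on unit intervals, now gives (\ref{local}).

For general $v$, fix $N\ge1$. For $j\ge0$ put
\[
B_j=(\ell-(j+1)N,\ \ell-jN],\qquad a_j=\sup_{B_j}(|v|+|v'|),\qquad b_j=\norm G_{L^\infty(B_j)},
\]
and let $a_j=b_j=0$ for $j<0$. Take $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and set $\chi_j(x)=\chi((\ell-x)/N-j)$. Then $(\chi_jv)'(\ell)=0$, and $\chi_jv$ is supported in an interval $S_j\supset B_j$ contained in $B_j$ and the adjacent blocks.

By (\ref{M2}) and mollification, $T_j=\p^\beta(\chi_jv)-\chi_j\p^\beta v$ is a constant multiple of
\[
\int_0^\infty\Big\{\big[\chi_j(x-s)-\chi_j(x)+s\chi_j'(x)\big]v(x-s)+s\chi_j'(x)\big[v(x)-v(x-s)\big]\Big\}\frac{ds}{s^{1+\beta}} .
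\]
The expression in braces is bounded by $CN^{-1}s^2\norm v_{C^1[x-1,x]}$ for $s\le1$, and by $CN^{-1}s(|v(x)|+|v(x-s)|)$ for $s\ge1$. Thus $T_j$ is bounded, and
\[
\norm{T_j}_{L^\infty(S_j)}\le CN^{-1}(k*a)_j,
\]
with $C$ independent of $N$. The function $\chi_jv$ solves the scalar equation with right-hand side $\chi_jG-T_j$. So (\ref{local}) yields
\[
a_j\le CN^{1/2}(b_{j-1}+b_j+b_{j+1})+CN^{-1/2}(k*a)_j .
\]
The sequence $(a_j)$ is bounded and $k*k\le Ck$. Fixing $N=N(\al,\kappa,\theta)$ large and iterating, we obtain $a\le C\,k*b$. Since $b_j\le\int_{B_j+(-1,1)}G^*$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Subtracting $u(\ell)\zeta(\cdot-\ell)$ from $u$ changes $f$ and $g$ by functions bounded by $C|u(\ell)|\one_{[\ell-1,\ell]}$. So we may assume that $u(\ell)=0$. Put
\[
f_\eta(x)=\int_0^1\eta(s)f(x+s)\,ds,\qquad F(x)=-\int_0^1\eta(s)\int_x^{x+s}f(y)\,dy\,ds .
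\]
Then $F'=f-f_\eta$ and $f_\eta(\ell)=0$. Using (\ref{M1}) for the last term, we have $|F|+|f_\eta|+|\p^\al f_\eta|\le C\,k*|f|$. The function $v=J+F$ satisfies $v'=\la u-f_\eta$. Hence $v\in C^1$, $v'(\ell)=0$, and
\[
\la mv-\p^\beta v=-\la g+\la mF+\p^\al f_\eta=:G,\qquad G^*\le C(g^*+k*|f|).
\]
It remains to apply Lemma \ref{scalar} and to use $u=(v'+f_\eta)/\la$.
\end{proof}

\section{The operator $A_q$ as a generator of an analytic semigroup}
\begin{theorem}\label{main}
Let $p$ satisfy (\ref{ell}) and let $1\le q\le\infty$. The operator $A_q$ generates an analytic semigroup on $X_q$ if and only if $\Theta(p)>\pi/2$ and (\ref{N}) holds. In this case the angle of analyticity equals $\Theta(p)-\pi/2$. If $\Theta(p)<\pi/2$, or if (\ref{N}) fails, then $A_q$ does not generate a $C_0$-semigroup.
\end{theorem}

Lemmas \ref{det}--\ref{converse} concern (\ref{sys}) on an interval $(0,\ell)$ with $\ell\ge2$. The coefficient is any function with $\kappa^{-1}\le m\le\kappa$, and we extend it by $1$ to $x<0$. The constants depend only on $\al,\kappa,\theta,q$, where $0<\theta<\theta_\al$.

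We extend a solution $u$ of (\ref{sys}) to $x<0$ by $u(0)\zeta$, and we extend $J$ by zero. Then $u=u(0)\zeta+I^\al(mJ)$ on $(-\infty,\ell]$, so
\begin{equation}\label{ext}
\la u-J'=f+\la u(0)\zeta\one_{(-1,0)},\qquad\p^\al u-mJ=u(0)\gamma .
\end{equation}
In view of Proposition \ref{half}, two tasks remain: to estimate $u(0)$, and to handle the slowly decaying source $\gamma$. They lead to the two conditions of the theorem.

\begin{lem}\label{det}
There is a function $d$ on $\Lambda_\theta$, holomorphic in the interior and with the same zeros as $\phi_\la(\ell)$, such that $d(1)\ge c$ and the following hold for $\la\in\Lambda_\theta$.
\begin{enumerate}
\item[(a)] $|d(\la)|\le C$.
\item[(b)] $|\phi_\la(x)|\ge c|d(\la)|(1+x)^\beta-C$ on $[0,\ell]$. If $d(\la)=0$, then $|\phi_\la|\le C$ on $[0,\ell]$.
\item[(c)] If $u$ solves (\ref{sys}) and $u(\ell)=0$, then $|d(\la)|\,|u(0)|\le C\int_0^\ell k|f|\,dx$.
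\end{enumerate}
\end{lem}
\begin{proof}
Let $z=\la^{1/\beta}$, so that $\operatorname{Re}z>0$. Define $U(x)=e^{zx}$ for $x\le0$ and $U=\sum_{n\ge0}\la^nK^nV$ on $[0,\ell]$, where
\[
V(x)=\frac{z^\al}{\Gamma(\al)}\int_{-\infty}^0(x-y)^{\al-1}e^{zy}\,dy+z^\al I^\al(m\one_{(0,\ell)})(x).
\]
With $J=\la IU$ we have $U=I^\al(mJ)$ on $(-\infty,\ell]$. So $U$ solves (\ref{hsys}) with $f=g=0$. Proposition \ref{half} on the half-line $(-\infty,x]$, evaluated at the point $0$, gives
\[
1=|U(0)|\le C|U(x)|k(x)\qquad\text{for }0\le x\le\ell .
\]
In particular $U(\ell)\ne0$, and we may set $d(\la)=\phi_\la(\ell)/U(\ell)$.

The function $\phi_\la-d(\la)U$ vanishes at $\ell$. By (\ref{ext}) and Proposition \ref{half} it is bounded by $C$. Taking $x=0$ gives (a), and the lower bound for $|U|$ gives (b).

Next, apply the proposition to $\psi_{\la,f}-\psi_{\la,f}(\ell)U/U(\ell)$ at $x=0$. This gives $|\psi_{\la,f}(\ell)/U(\ell)|\le C\int k|f|$, which is (c) by (\ref{series}).

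Finally, for $\la=1$ we have $0\le V\le1+Cx^\al\le C(1+K1)$. Since $K$ preserves positivity, $0<U\le2C\phi_1$ on $[0,\ell]$. Hence $d(1)\ge c$.
\end{proof}

\begin{lem}\label{Lq}
There is a function $W\ge0$, independent of $\la\in\Lambda_\theta$ and of $f$, such that every solution of (\ref{sys}) with $u(\ell)=0$ satisfies
\[
|u|\le C\,k*|f|+|u(0)|\,W\qquad\text{on }(0,\ell).
\]
One may take $W=C(1+x)^{-\al}$. For $q<\infty$ one may instead choose $W$ so that $\norm W_{L^q(0,\ell)}\le C\mathcal N$, where
\[
\mathcal N=1+\sup_{0<t\le2}\norm{(1+x)^{-\al}\omega_t}_{L^q(0,\ell)} .
\]
\end{lem}
\begin{proof}
The first choice follows from (\ref{ext}) and Proposition \ref{half}. For the second we construct a corrector. All norms are taken over $(-\infty,\ell)$. Put
\[
e_t=t^{-1}\one_{(0,t)},\qquad\overline m=e_1*e_1*m,\qquad b=\gamma/\overline m,\qquad G=\gamma-mb=b(\overline m-m).
\]
Since $|\omega_t|\le\kappa$, we have
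\begin{equation}\label{shift}
\norm{\gamma\,\omega_t(\cdot-y)}_q\le C\mathcal N\qquad\text{for }0<t\le2,\ 0\le y\le2 .
\end{equation}
As $\overline m'=\omega_1$, this gives $\norm{b'}_q\le C\mathcal N$. We claim that
\begin{equation}\label{log}
\norm{e_t*G}_q\le C\mathcal N\log(4/t)\qquad\text{for }0<t\le1 .
\end{equation}

Choose $n\ge0$ so that $T=2^nt\in(\frac12,1]$. Then
\[
e_t*m=e_T*m+\tfrac12\sum_{i=0}^{n-1}\omega_{2^it}.
\]
For $0\le y\le2$ put $s=(T+y)/2$ and $s'=|T-y|/2$. Writing both sides in terms of a primitive of $m$, we see that
\[
T\big[e_T*m(x)-e_T*m(x-y)\big]=s\,\omega_s(x)-s'\omega_{s'}(x-\min\{T,y\}),
\]
where the last term is zero if $s'=0$. By (\ref{shift}), the function $\gamma(x)[e_t*m(x)-e_t*m(x-y)]$ therefore has norm at most $C\mathcal N\log(4/t)$. Averaging over $y$ with the weight $e_1*e_1$, we get the same bound for $\gamma\cdot e_t*(m-\overline m)$. Finally,
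\[
|e_t*G-b\cdot e_t*(\overline m-m)|(x)\le C\int_{x-1}^x|b'|\,dy,
\]
and (\ref{log}) follows.

If $h\in C^1(0,1]$, then $h\one_{(0,1)}=h(1)e_1-\int_0^1th'(t)e_t\,dt$. Hence
\begin{equation}\label{kernel}
\norm{(h\one_{(0,1)})*G}_q\le C\mathcal N\Big(|h(1)|+\int_0^1t\log(4/t)\,|h'(t)|\,dt\Big).
\end{equation}
Let $\rho(x)=x_+^{\al-1}\zeta(-x)/\Gamma(\al)$, which is supported in $[0,1]$. Then $\p^\al\rho=\delta_0-\sigma$, where $\sigma$ is smooth and vanishes for $x\le\frac12$. For $x\ge2$,
\[
\sigma(x)=\frac\al{\Gamma(1-\al)}\int_0^1(x-y)^{-\beta}\rho(y)\,dy,
\]
so $|\sigma|+|\sigma'|+|\sigma''|\le Ck$. We apply (\ref{kernel}) to $\rho$, and to the restrictions of $\sigma$ and $\sigma'$ to the intervals $(j,j+1)$. After summing over $j$ we obtain
\[
\norm{\rho*G}_q+\norm{\sigma*G}_{W^{1,q}}\le C\mathcal N .
\]
Restrict $\sigma*G$ to $(-\infty,\ell)$. Then $\norm{(\sigma*G)^*}_{L^q(\R)}\le C\mathcal N$, by the Sobolev embedding on unit intervals. Also $|\rho*G|\le C$.

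Now let $\tilde u=u-u(0)\,\rho*G$ and $\tilde J=J+u(0)b$. By (\ref{ext}),
\[
\la\tilde u-\tilde J'=f+u(0)\big(\la\zeta\one_{(-1,0)}-\la\,\rho*G-b'\big),\qquad\p^\al\tilde u-m\tilde J=u(0)\,\sigma*G,
\]
and $|\tilde u(\ell)|\le C|u(0)|$. Proposition \ref{half} gives the assertion with
\[
W=|\rho*G|+C\,k*\big(\one_{(-1,0)}+|\rho*G|+|b'|+(\sigma*G)^*\big)+Ck(\ell-\cdot).\qedhere
\]
\end{proof}

The following converse will show that (\ref{N}) is necessary.

\begin{lem}\label{converse}
Let $u$ solve (\ref{sys}) with $\la=1$, $f=\one_{(0,1)}$ and $u(\ell)=0$. Then
\[
\norm{x^{-\al}\omega_1}_{L^q(2,\ell)}\le C\big(1+\norm u_{L^q(0,\ell)}\big).
\]
\end{lem}
\begin{proof}
By (\ref{series}),
\[
u(0)=\sum_{n\ge1}K^nf(\ell)\Big/\sum_{n\ge0}K^n1(\ell).
\]
We have $Kf\ge cx^\al\min\{x,1\}$, and $K^2f\ge cx^{\al+\beta}$ for $x\ge1$. Thus $K1\le Cx^\beta\le C(Kf+K^2f)$. Also $1\le CK1(\ell)$. Since $K$ preserves positivity, it follows that $u(0)\ge c$.

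Let $2\le x\le\ell$ and $i\in\{0,1\}$. Denote by $m_i(x)$ the mean of $m$ over $(x-i-1,x-i)$. Averaging the identity $mJ+u(0)\gamma=\p^\al u$ over this interval, we get
\[
J(x)m_i(x)+u(0)\gamma(x)=R_i(x),
\]
where
\[
|R_i(x)|\le|(\p^\al e_1)*u|(x-i)+\kappa\int_{x-2}^x|J'|\,dy+Cu(0)k(x).
\]
Here $J'=u-f$, and $\p^\al e_1=(x_+^{-\al}-(x-1)_+^{-\al})/\Gamma(1-\al)$ belongs to $L^1(\R)$. Therefore
\[
\norm{R_i}_{L^q(2,\ell)}\le C\big(1+u(0)+\norm u_{L^q(0,\ell)}\big).
\]
Eliminating $J$ gives $u(0)\gamma\omega_1=m_0R_1-m_1R_0$. It remains to divide by $u(0)\ge c$.
\end{proof}

We return to the interval $(0,1)$. From now on the constants may also depend on $p$.

\begin{lem}\label{angle}
There are no $C,R$ such that $|\la|\norm u_q\le C\norm{(\la-A_q)u}_q$ for all $u\in D(A_q)$ and all $\la$ with $\arg\la=\theta_\al$ and $|\la|\ge R$.
\end{lem}
\begin{proof}
Suppose that such constants exist. Let $x_0\in(0,1)$ be a Lebesgue point of $m$, and pass to the variable $y=(x-x_0)/r$. The coefficient $m_r(y)=m(x_0+ry)$ is bounded and tends to $m(x_0)$ in $L^1_{loc}$ as $r\to0$. Fix $V\in C_c^\infty(\R)$ and put
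\[
J_r=V'-c_r\eta,\qquad c_r=\int m_rV'\Big/\int m_r\eta,\qquad w_r=I^\al(m_rJ_r).
\]
Then $c_r\to0$, and $w_r\to m(x_0)\p^{1-\al}V$ locally uniformly. Since $\int m_rJ_r=0$, we have $|w_r(y)|\le C_V(1+|y|)^{\al-2}$. So the convergence also holds in $L^q(\R)$.

For small $r$, the function $w_r-w_r((1-x_0)/r)$ belongs to the rescaled domain and has flux $J_r$. The subtracted constant has norm $O(r^{2-\al-1/q})\to0$ on the rescaled interval. Taking $\la=r^{-\beta}e^{i\theta_\al}/m(x_0)$ and letting $r\to0$, we obtain
\[
\norm{\p^{1-\al}V}_{L^q(\R)}\le C\norm{e^{i\theta_\al}\p^{1-\al}V-V''}_{L^q(\R)},
\]
with $C$ independent of $V$.

Now let $V(y)=e^{iy}\eta(y/N)$, whose norm is $cN^{1/q}$. By (\ref{M1}),
\[
\norm{\p^{1-\al}V-i^{1-\al}V}_q\le CN^{1/q}\int_0^\infty\min\{1,s/N\}\,s^{\al-2}\,ds=o(N^{1/q}).
\]
Also $\norm{V''+V}_q=o(N^{1/q})$. Since $e^{i\theta_\al}i^{1-\al}=-1$, we reach a contradiction as $N\to\infty$.
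\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\theta<\theta'<\Theta(p)$. Only finitely many eigenvalues satisfy $|\arg\la|\le\theta'$. So for small $r$, the function $d$ of the rescaled problem (\ref{scale}) has no zeros in $\Lambda_{\theta'}$. By Lemma \ref{det}, $\log(C/|d|)$ is then a nonnegative harmonic function in the interior of $\Lambda_{\theta'}$. Its value at $1$ is bounded independently of $r$. Harnack's inequality yields
\begin{equation}\label{harnack}
|d(\la)|\ge c\qquad\text{for }\tfrac12\le|\la|\le2,\ |\arg\la|\le\theta\text{ and all small }r .
\end{equation}

Assume (\ref{N}). If $\al q>1$, we take $W=C(1+x)^{-\al}$ in Lemma \ref{Lq}. If $\al q\le1$, the rescaled coefficient satisfies
\[
\norm{x^{-\al}\omega_t}_{L^q(2t,\ell)}\le Ct^{1/q-\al}\le C\qquad\text{for }0<t\le2,
\]
so $\mathcal N\le C$. In both cases $\norm W_q\le C$.

Let $|\la|$ be large with $|\arg\la|\le\theta$, and choose $r$ with $\frac12\le r^\beta|\la|\le2$. We combine Lemma \ref{det}(c), Lemma \ref{Lq} and (\ref{harnack}), and return to the original variable. With $k_r=r^{-1}k(\cdot/r)$ and $W_r=W(\cdot/r)$ this gives
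\begin{equation}\label{point}
|\la(\la-A_q)^{-1}f|\le C\,k_r*|f|+C\,W_r\int_0^1k_r|f|\,dx,\qquad\norm{W_r}_q\le Cr^{1/q}.
\end{equation}
The integral is at most $Cr^{-1/q}\norm f_q$, so $\norm{\la(\la-A_q)^{-1}}\le C$.

Conversely, suppose that this bound holds for all large $\la$ with $|\arg\la|\le\theta$. Then $\theta\le\liminf|\arg\la_n|$, and $\theta<\theta_\al$ by Lemma \ref{angle}. Thus $\theta\le\Theta(p)$. Moreover, Lemma \ref{converse} and (\ref{scale}) give, for $q<\infty$,
\[
r^{\al-1/q}\norm{x^{-\al}\omega_r}_{L^q(2r,1)}\le C\big(1+\norm{\la(\la-A_q)^{-1}}\big),\qquad\la=r^{-\beta}.
\]
So (\ref{N}) already follows from the resolvent bound for large real $\la$. For $q=\infty$ it is trivial. Finally, if $\Theta(p)<\pi/2$, then the real parts of the eigenvalues are unbounded above. All the assertions now follow from Proposition \ref{gen}.
\end{proof}

\section{Dependence on the coefficient}
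A \emph{blow-up} of $m$ is a weak-$*$ limit $\mu$ in $L^\infty(0,\infty)$ of a sequence $m(r_n\,\cdot)$ with $r_n\to0$. Let $\phi^\mu_\la$ denote the function $\phi_\la$ from (\ref{series}) on $(0,\infty)$, with coefficient $\mu$.

\begin{theorem}\label{blow}
The number $\Theta(p)$ is the infimum of the set consisting of $\theta_\al$ and of all $|\arg\la|$, $\la\ne0$, such that $\phi_\la^\mu$ is bounded for some blow-up $\mu$ of $m$.
\end{theorem}
\begin{proof}
Let $\mu_n$ be uniformly bounded and converge weakly-$*$ to $\mu$, and let $z_n\to\la$. Then
\begin{equation}\label{conv}
\phi^{\mu_n}_{z_n}\to\phi^\mu_\la\qquad\text{pointwise and locally boundedly.}
\end{equation}
Indeed, if $f_n\to f$ in this sense, then $If_n\to If$ locally uniformly. Hence $I^\al(\mu_nIf_n)\to I^\al(\mu If)$ in the same sense as $f_n\to f$. So the series in (\ref{series}) converge term by term, and they have a common majorant.

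Suppose that $\Theta(p)<\theta_\al$. Take eigenvalues $\la_n\to\infty$ with $|\arg\la_n|\to\Theta(p)$, and rescale with $r_n=|\la_n|^{-1/\beta}$. By Lemma \ref{det}(b), the rescaled eigenfunctions are uniformly bounded. Along a subsequence, (\ref{conv}) gives a bounded $\phi^\mu_\la$ with $|\arg\la|=\Theta(p)$.

Conversely, let $\mu$ be a blow-up and let $|\arg\la|<\Theta(p)$. Dilations of blow-ups are blow-ups, so we may assume that $|\la|=1$. By (\ref{harnack}), Lemma \ref{det}(b) and (\ref{conv}), we have $|\phi^\mu_\la(x)|\ge c(1+x)^\beta-C$. So $\phi_\la^\mu$ is unbounded.
\end{proof}

\begin{coro}\label{suff}
Let $p$ satisfy (\ref{ell}). The operator $A_q$ generates an analytic semigroup of angle exactly $\al\pi/2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $1/\al<q\le\infty$, and $\frac1r\int_0^r\frac{dx}{p(x)}$ has a limit as $r\to0$;
\item[(b)] $1\le q\le\infty$, and $p$ has bounded variation;
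\item[(c)] $1\le q\le\infty$, and $p\in C^s[0,1]$, where $0<s\le1$ and $s\ge1/q-\al$.
\end{enumerate}
\end{coro}
\begin{proof}
In all three cases the limit in (a) exists, so the only blow-up is a constant $\mu>0$. By Proposition \ref{ML}, $\phi^\mu_\la(x)=E_{\beta,1}(\la\mu x^\beta)$ is unbounded for $|\arg\la|<\theta_\al$. Hence $\Theta(p)=\theta_\al$.

It remains to check (\ref{N}). In case (a) it follows from $|\omega_r|\le\kappa$. In case (b), $|\omega_r(x)|$ is at most the variation of $m$ on $[x-2r,x]$. So $\norm{\omega_r}_{L^1(2r,1)}\le Cr$, and hence $\norm{\omega_r}_{L^q(2r,1)}\le Cr^{1/q}$. In case (c) we use $|\omega_r|\le Cr^s$.
\end{proof}

Neither condition in Theorem \ref{main} can be omitted.

\begin{theorem}\label{counter}
Let $\al\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $\ve\in(0,\pi/2)$ there is $p\in C^\infty(0,1]$ satisfying (\ref{ell}), with $xp'$ bounded, such that $\Theta(p)<\ve$. For this $p$ we have $D(A_2)=\mathcal D_\al$, and (\ref{N}) holds for all $q$, but no $A_q$ generates a $C_0$-semigroup.
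\item[(ii)] If $0<s<1/q-\al$, there is a positive $p\in C^s[0,1]$ such that $\Theta(p)=\theta_\al$, but $A_q$ does not generate a $C_0$-semigroup.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We first find a coefficient $\mu$ for which $\phi^\mu_\la$ is bounded and $\arg\la$ is small. Let $\mu=a^\beta+h$, where $0<a<1$, and $0\le h\le1$ is supported in $[0,1]$. Let $\la=z^\beta$ with $\operatorname{Re}z>0$, and write $\phi=\phi_\la^\mu$ and $v=I\phi$. Iterating the equation $\phi=1+(az)^\beta I^\beta\phi+\la I^\al(hv)$, we get, for $x>1$,
\[
\phi(x)=E_{\beta,1}((azx)^\beta)+\la\int_0^1(x-y)^{\al-1}E_{\beta,\al}\big((az(x-y))^\beta\big)h(y)v(y)\,dy .
\]
By Proposition \ref{ML}, $\phi(x)=\beta^{-1}e^{azx}F_h(z)+o(1)$ as $x\to\infty$, where
\[
F_h(z)=1+a^{1-\al}z^2\int_0^1e^{-azy}h(y)v(y)\,dy .
\]
Thus $\phi$ is bounded whenever $F_h(z)=0$.

Take $h=(1-a^\beta)\one_{(0,1)}$, so that $\mu=1$ on $(0,1)$. Then
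\[
\int_0^1v\,dy=E_{\beta,3}(z^\beta),\qquad\int_0^1|v|\,dy\le E_{\beta,3}(|z|^\beta).
\]
Write $a^{1-\al}=e^{-L}$ and $z=L+w$, with $w$ in a fixed compact set, and let $a\to0$. By Proposition \ref{ML},
\[
e^{-L}z^2E_{\beta,3}(z^\beta)\to e^w/\beta,\qquad e^{-L}|z|^2E_{\beta,3}(|z|^\beta)=O(1).
\]
Moreover $e^{-azy}=1+O(aL)$. Hence $F_h(L+w)\to1+e^w/\beta$ locally uniformly. By Hurwitz's theorem, $F_h$ has a zero $z=L+\log\beta+i\pi+o(1)$. We fix $a$ so small that $|\arg z^\beta|<\ve$.

Next, approximate $h$ boundedly and almost everywhere by functions in $C_c^\infty(0,1)$ with values in $[0,1]$. By (\ref{conv}), the corresponding functions $F$ converge locally uniformly. By Hurwitz's theorem again, we may assume that $h\in C_c^\infty(0,1)$ and that $F_h$ has a zero with $|\arg z^\beta|<\ve$.

Choose $r_1=1$ and $r_n>0$ with $r_{n+1}/r_n\to0$ and $r_{n+1}/r_n<\min\operatorname{supp}h$. Put
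\[
m(x)=a^\beta+\sum_{n\ge1}h(x/r_n).
\]
The summands have disjoint supports. So $p=1/m$ is smooth on $(0,1]$, satisfies (\ref{ell}), and $xp'$ is bounded. For each $x>0$ we have $m(r_nx)\to a^\beta+h(x)$. Hence $\Theta(p)<\ve$ by Theorem \ref{blow}. Finally, $|\omega_r(x)|\le Cr/x$ for $x\ge2r$, which gives (\ref{N}). Proposition \ref{basic} and Theorem \ref{main} complete the proof of (i).

(ii) For $0<s<1$, the Weierstrass function
\begin{equation}\label{weier}
m(x)=1+\frac{1-2^{-s}}2\sum_{n\ge1}2^{-ns}\cos(2^{n+1}\pi x)
\end{equation}
belongs to $C^s[0,1]$ and takes values in $[\frac12,\frac32]$. As in Corollary \ref{suff}, $\Theta(p)=\theta_\al$. The map $m\mapsto\omega_r$ multiplies $e^{i\tau x}$ by $(1-e^{-i\tau r})^2/(i\tau r)$. For $r=2^{-n-1}$ and $\tau=2^{n+1}\pi$, this factor has modulus $4/\pi$. The exponentials occurring in (\ref{weier}) are orthogonal on $(\frac12,1)$, so
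\begin{equation}\label{wlow}
\norm{\omega_r}_{L^1(1/2,1)}\ge cr^s\qquad\text{for }r=2^{-j},\ j\ge2 .
\end{equation}
Thus (\ref{N}) fails if $s<1/q-\al$.
\end{proof}

\section{Applications}
Suppose that the conditions of Theorem \ref{main} hold, and let $u_0\in X_q$ and $f=0$. By the general theory \cite{P}, problem (\ref{ibvp}) has a unique solution
\[
u\in C([0,T];X_q)\cap C^1((0,T];X_q)\cap C((0,T];D(A_q)),
\]
and $\norm{u(t)}_q+t\norm{u_t(t)}_q\le C_T\norm{u_0}_q$.

We turn to the inhomogeneous problem. The operator $A_q$ has \emph{maximal regularity} if, for all $1<\tau<\infty$, $f\in L^\tau(0,T;X_q)$ and $u_0=0$, the mild solution satisfies $u_t,A_qu\in L^\tau(0,T;X_q)$. Generators of analytic semigroups on $L^q$ without this property exist \cite{KL,F}, but those examples are built from Schauder bases. Here one arises from the diffusion problem (\ref{ibvp}).

\begin{theorem}\label{mr}
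Let $1<q<\infty$.
\begin{enumerate}
\item[(i)] Let $q\le2$ or $q>1/\al$. If $A_q$ generates an analytic semigroup, then it has maximal regularity.
\item[(ii)] Let $2<q<1/\al$, and let $1/p$ be the function (\ref{weier}) with $s=1/q-\al$. Then $A_q$ generates an analytic semigroup of angle $\al\pi/2$, but it does not have maximal regularity.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Proposition \ref{weis}. Let $r_j=2^{-j}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator.

(i) Fix $\pi/2<\theta<\Theta(p)$. For each large $\la$ with $|\arg\la|\le\theta$, the estimate (\ref{point}) holds with $r$ equal to some $r_j$. Since $k_r*|f|\le C\mathcal Mf$, the contribution of its first term to (\ref{square}) is controlled by Proposition \ref{FS}.

For the second term put $F=(\sum_i|f_i|^2)^{1/2}$ and $L_j=\int k_{r_j}F$. Group the indices $i$ according to $j$ and use Minkowski's inequality. We see that it suffices to estimate the norm of
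\[
Z=\Big(\sum_jW_{r_j}^2L_j^2\Big)^{1/2}
\]
by $C\norm F_q$. We have $L_j\le C\mathcal MF$ on $(r_{j+1},r_j)$, so $\sum_jr_jL_j^q\le C\norm F_q^q$.

If $q\le2$, then $\norm Z_q^q\le\sum_j\norm{W_{r_j}}_q^qL_j^q\le C\sum_jr_jL_j^q$. If $\al q>1$, then $W_{r_j}=C(1+x/r_j)^{-\al}$. On $(r_{n+1},r_n)$ this gives
\[
r_n^{1/q}Z\le C\sum_j\min\{1,2^{\al(n-j)}\}\,2^{(j-n)/q}\,r_j^{1/q}L_j .
\]
The right-hand side is a convolution with a summable sequence. So again $\norm Z_q^q\le C\sum_jr_jL_j^q$.

(ii) Generation follows from Corollary \ref{suff}(c). Let
\[
z_j=r_j^{-\beta},\qquad f_j=r_j^{-1/q}\one_{(0,r_j)},\qquad u_j=z_j(z_j-A_q)^{-1}f_j .
\]
We apply Lemma \ref{converse} with exponent $2$ to the rescaled problem. Together with (\ref{wlow}) it gives
\[
c\,r_j^{1/q-1/2}\le r_j^{\al-1/2}\norm{x^{-\al}\omega_{r_j}}_{L^2(2r_j,1)}\le C\big(1+r_j^{1/q-1/2}\norm{u_j}_2\big).
\]
Since $q>2$, it follows that $\norm{u_j}_2\ge c$ for all large $j$. Summing over $n$ consecutive large indices, we get
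\[
\Big\Vert\Big(\sum|u_j|^2\Big)^{1/2}\Big\Vert_q\ge\Big(\sum\norm{u_j}_2^2\Big)^{1/2}\ge cn^{1/2},\qquad\Big\Vert\Big(\sum|f_j|^2\Big)^{1/2}\Big\Vert_q\le Cn^{1/q}.
\]
Hence (\ref{square}) fails.
\end{proof}

Two borderline questions are not decided here: maximal regularity when $q=1/\al>2$, and generation of a non-analytic $C_0$-semigroup when $\Theta(p)=\pi/2$ and (\ref{N}) holds.

\section{Appendix}
We write $\Sigma(\theta,R)=\{\la:|\la|\ge R,\ |\arg\la|\le\theta\}$.

\begin{prop}[{\cite[Section 1.8]{KST}}]\label{ML}
Let $E_{\beta,\nu}(z)=\sum_{n\ge0}z^n/\Gamma(\beta n+\nu)$, with $1<\beta<2$ and $\nu>0$. As $|w|\to\infty$, uniformly for $|\arg w|\le\pi/2$,
\[
E_{\beta,\nu}(w^\beta)=\beta^{-1}w^{1-\nu}e^w+O(|w|^{-\beta}).
\]
\end{prop}

\begin{prop}[{\cite[Sections 3.3 and 3.7]{ABHN}}]\label{gen}
A closed, densely defined operator $A$ generates an analytic semigroup if and only if $\la(\la-A)^{-1}$ exists and is uniformly bounded on $\Sigma(\theta,R)$ for some $\theta\in(\pi/2,\pi)$ and $R>0$. The angle of analyticity is the supremum of $\theta-\pi/2$ over such $\theta$. If $A$ generates a $C_0$-semigroup, then its spectrum lies in a left half-plane and $\la(\la-A)^{-1}$ is bounded for large real $\la$.
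\end{prop}

The next statement is Weis's theorem, applied to $A$ minus a large multiple of the identity.

\begin{prop}[{\cite[Theorem 4.2]{W}}]\label{weis}
Let $A$ generate an analytic semigroup on $L^q(0,1)$, $1<q<\infty$. Then $A$ has maximal regularity if and only if there are $\theta>\pi/2$, $R$ and $C$ such that
\begin{equation}\label{square}
\Big\Vert\Big(\sum_i|z_i(z_i-A)^{-1}f_i|^2\Big)^{1/2}\Big\Vert_q\le C\Big\Vert\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\Vert_q
\end{equation}
for all finite families $z_i\in\Sigma(\theta,R)$ and $f_i\in L^q(0,1)$.
\end{prop}

\begin{prop}[\cite{FS}]\label{FS}
For $1<q<\infty$ we have $\norm{(\sum_i|\mathcal Mf_i|^2)^{1/2}}_q\le C_q\norm{(\sum_i|f_i|^2)^{1/2}}_q$.
\end{prop}

\end{document}
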